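# Mœglin's theorem by linear algebra over a skew field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that every completely prime primitive ideal $I$ of $U(\mathfrak{gl}_N(\mathbb C))$ is induced from a one-dimensional representation of a parabolic subalgebra. We also recover Brundan's description of these ideals by column-connected tableaux. Over the division ring of fractions of $U(\mathfrak{gl}_N)/I$, the matrix of generators has a complex eigenvalue. One step of Gaussian elimination at this eigenvalue shows that $I$ is induced from a smaller general linear algebra.

## 1. Introduction

### The statements

Put $U_N=U(\mathfrak{gl}_N(\mathbb C))$ and $U_0=\mathbb C$. A two-sided ideal $I$ is *completely prime* if $U_N/I$ is a domain. Let $\rho=(-1,\dots,-N)$. For $\alpha\in\mathbb C^N$, let $L(\alpha)$ be the simple module of highest weight $\alpha-\rho$ for the upper triangular Borel subalgebra, and put $I(\alpha)=\operatorname{Ann}L(\alpha)$.

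The *segment* $(b,q)$, with *bottom* $b\in\mathbb C$ and length $q\ge1$, is the sequence $b+q-1,\dots,b+1,b$. Let $\Delta=((b_1,q_1),\dots,(b_m,q_m))$ be a list of segments of total length $N$, and let $\gamma(\Delta)\in\mathbb C^N$ be their concatenation. Then $\gamma(\Delta)-\rho$ is a character of the block upper triangular parabolic subalgebra with block sizes $q_1,\dots,q_m$. Let $M(\Delta)$ be the induced module, and put $J(\Delta)=\operatorname{Ann}M(\Delta)$. Call $\Delta$ *ordered* if $\operatorname{Re}b_1\le\dots\le\operatorname{Re}b_m$.

**Theorem A** (Mœglin). *The completely prime primitive ideals of $U_N$ are exactly the ideals $J(\Delta)$ with $\Delta$ ordered. In particular, each is the annihilator of a module induced from a one-dimensional representation of a parabolic subalgebra.*

As in [B], a *tableau* is a left-justified array of complex numbers of partition shape, with its longest row at the bottom. We write $T\sim T'$ if two tableaux differ by permutations within rows. A tableau is *column-connected* if its columns, read downwards, are segments.

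Write $z>z'$ if $z-z'$ is a positive integer. The tableau $Q(\alpha)$ is built by inserting $\alpha_1,\dots,\alpha_N$ in turn into the bottom row. To insert $z$ into a row, append it if the row has no entry $>z$. Otherwise $z$ replaces the leftmost such entry, which is then inserted into the next row up.

**Theorem B** (Brundan [B, Theorem 1.2]). *For $\alpha\in\mathbb C^N$, the ideal $I(\alpha)$ is completely prime if and only if $Q(\alpha)\sim T$ for some column-connected tableau $T$.*

### Previous work

Conze [C] proved that the induced ideals are completely prime. The hard direction of Theorem A was first proved by Mœglin in an 80-page study of completely prime ideals [M].

Brundan's proof [B] uses finite $W$-algebras. It draws on their presentation by shifted Yangians, their highest weight theory and abelianizations, Skryabin's equivalence, and Losev's results on annihilators. It also uses Premet's theorem [P] that Goldie ranks in type A equal dimensions of simple $W$-algebra modules. Later work on Goldie ranks [LP] and on induced ideals in other classical types [GTW] also uses $W$-algebras. I know of no earlier short elementary proof.

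### What is new

The new result is Proposition 3. For a completely prime ideal $I$, regard

$$\Omega_N=(e_{st}-N\delta_{st})_{1\le s,t\le N}$$

as a matrix over $D=\operatorname{Frac}(U_N/I)$, where the $e_{st}$ are the standard generators. The proposition says:

> If $b\in\mathbb C$ and $\Omega_N-b$ has nullity $q>0$ over $D$, then $I$ is induced from a completely prime ideal of $U_{N-q}$ and the segment $(b,q)$.

Its proof is a few commutator calculations, and Theorem A follows by induction. We use no $W$-algebras, associated varieties, Gelfand–Kirillov dimension or Goldie rank theory. Singular and non-integral weights need no separate treatment. Section 6, which is not needed for Theorems A and B, shows that the Jordan form of $\Omega_N$ over $D$ is a complete invariant of these ideals.

Several ingredients have precedents.

- Splitting off a Weyl algebra after localization is a classical technique [D, Chapter 4].
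- Lemma 1 is Conze's realization of an induced module, in a matrix form familiar from Lax operators (see [FKT, §4]).
- Lemma 2 was suggested by the block Gauss decomposition of the Yangian [BK].
- Lemma 4 is a form of the characteristic identity [G].
- Oshima [O] and Oda–Oshima [OO] use elementary divisors and minimal polynomials of the matrix of generators to describe ideals already known to be induced.

All the lemmas are proved below.

### What is quoted

We use the PBW theorem, linear algebra over division rings, basic highest weight theory, and the following textbook facts [D].

**(F1)** A Noetherian domain has a division ring of fractions. If $I$ is completely prime and primitive, the centre of $\operatorname{Frac}(U_N/I)$ is $\mathbb C$. This follows from Schur's lemma [D, §4.1].

**(F2)** Ideals of $U_N$ are stable under the adjoint action of $GL_N$. In particular they are stable under $e_{st}\mapsto e_{\sigma(s)\sigma(t)}$ for each permutation $\sigma$.

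**(F3)** A Weyl algebra $\mathcal A$ is simple with centre $\mathbb C$. Hence, for any algebra $R$, every ideal of $\mathcal A\otimes R$ is $\mathcal A\otimes J$ for an ideal $J$ of $R$. If $R$ is a domain, so is $\mathcal A\otimes R$, by comparison of leading terms.

**(F4)** If $L(\alpha)$ and $L(\beta)$ have the same central character, then $\beta$ is a permutation of $\alpha$.

Theorem A needs nothing else. To translate it into Theorem B we use, as does [B], Joseph's description of the labels of primitive ideals ([Jo]; [Ja, 5.26]):

$$I(\alpha)=I(\beta)\iff Q(\alpha)\sim Q(\beta).\tag{J}$$

## 2. Induction in matrix form

Fix $b\in\mathbb C$ and write $N=r+q$ with $r\ge0$ and $q\ge1$. In Sections 2 and 3, the indices $i,j,k,l$ run over $1,\dots,r$, and $a,c,d$ run over $r+1,\dots,N$. Write

$$\Omega_N-b=(f_{st})=\begin{pmatrix}A&B\\Y&H\end{pmatrix},\qquad y_{ai}=f_{ai},$$

where $A$ has size $r\times r$. The $f_{st}$ satisfy the same relations as the $e_{st}$:

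$$[f_{st},f_{uv}]=\delta_{tu}f_{sv}-\delta_{vs}f_{ut}.\tag{1}$$

Let $\mathfrak p$ be the block upper triangular subalgebra with block sizes $r,q$. Make any $U_r$-module $V$ into a $\mathfrak p$-module by letting the entries of $B$ and $H$ act as zero, and put

$$\operatorname{Ind}_{b,q}V=U_N\otimes_{U(\mathfrak p)}V.$$

By transitivity of induction, $\operatorname{Ind}_{b,q}M(\Delta')=M(\Delta',(b,q))$. Here $M(\varnothing)=\mathbb C$.

By PBW, $\operatorname{Ind}_{b,q}V=\mathbb C[y]\otimes V$, where $\mathbb C[y]$ is the polynomial ring in the $y_{ai}$. Let $\mathcal A$ be the Weyl algebra generated by the $y_{ai}$ and the $x_{ia}=\partial/\partial y_{ai}$. Put

$$X=(x_{ia}),\qquad \theta_{ij}=-\sum_a y_{aj}x_{ia}.$$

Write $e'_{ij}$ for the generators of the second factor of $\mathcal A\otimes U_r$.

**Lemma 1.** *The action of $U_N$ on $\operatorname{Ind}_{b,q}V$ is given by a homomorphism $\Phi:U_N\to\mathcal A\otimes U_r$, independent of $V$, with*

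$$\Phi(Y)=Y,\quad \Phi(e_{ij})=e'_{ij}+\theta_{ij},\quad \Phi(H)=YX,\quad \Phi(B)=\Phi(A)X.\tag{2}$$

*Moreover,*

$$\operatorname{Ann}\operatorname{Ind}_{b,q}V=\Phi^{-1}(\mathcal A\otimes\operatorname{Ann}V),\tag{3}$$

$$\Phi(\Omega_N)=\begin{pmatrix}1&-X\\0&1\end{pmatrix}\begin{pmatrix}\Omega_r&0\\Y&b\end{pmatrix}\begin{pmatrix}1&X\\0&1\end{pmatrix}.\tag{4}$$

*Proof.* An operator on $\mathbb C[y]\otimes V$ is determined by its restriction to $1\otimes V$ and its commutators with the $y_{dk}$. The formulas (2) give the correct action on $1\otimes V$. They also give the correct commutators:

$$\begin{aligned}
{}[e_{ij},y_{dk}]&=-\delta_{ik}y_{dj}=[\theta_{ij},y_{dk}],\\
[f_{ac},y_{dk}]&=\delta_{cd}y_{ak}=[(YX)_{ac},y_{dk}],\\
[f_{ia},y_{dk}]&=\delta_{ad}f_{ik}-\delta_{ik}f_{da}=[(AX)_{ia},y_{dk}].
\end{aligned}$$

The third line uses the operator identity $H=YX$, which follows from the second.

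By (F3), the annihilator of $\mathbb C[y]\otimes V$ in $\mathcal A\otimes U_r$ is $\mathcal A\otimes\operatorname{Ann}V$. Taking $V=U_r$ shows that (2) defines a homomorphism, and general $V$ then gives (3).

Finally, $\theta_{ij}=q\delta_{ij}-(XY)_{ij}$, so $\Phi(A)=\Omega_r-b-XY$. Multiplying out gives (4). ∎

By (3), the ring $U_N/J(\Delta',(b,q))$ embeds in $\mathcal A\otimes(U_r/J(\Delta'))$. Induction and (F3) show that **every $J(\Delta)$ is completely prime**.

## 3. An eigenvalue splits off a segment

We now recover the formulas (2) inside the division ring of an arbitrary completely prime ideal. Over a division ring, columns form a right vector space and rows a left vector space. With this convention, row rank equals column rank.

**Lemma 2.** *Let $A=(f_{ij})$ and $B=(f_{ia})$ be matrices over a division $\mathbb C$-algebra $D$ whose entries satisfy (1). Suppose $A$ is invertible, and put $X=(x_{ia})=A^{-1}B$. Then $[f_{kl},x_{ja}]=\delta_{jl}x_{ka}$, and the entries of $X$ commute with one another.*

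*Proof.* For $1\le s\le N$, apply $[f_{ks},\,\cdot\,]$ to the equation $\sum_jf_{ij}x_{ja}=f_{ia}$. The terms containing $\delta_{si}$ cancel, leaving

$$\sum_j f_{ij}[f_{ks},x_{ja}]=f_{is}x_{ka}.$$

Multiplying by $A^{-1}$ gives

$$[f_{kl},x_{ja}]=\delta_{jl}x_{ka},\qquad [f_{kc},x_{ja}]=x_{jc}x_{ka}.$$

Substitute $f_{kc}=\sum_lf_{kl}x_{lc}$ in the second identity and use the first. The result is

$$\sum_l f_{kl}[x_{lc},x_{ja}]=-[x_{ka},x_{jc}].$$

Fix $j,a,c$ and a sign, and let $w$ be the column with $l$-th entry $[x_{lc},x_{ja}]\pm[x_{la},x_{jc}]$. We have shown that

$$Tw=0,\qquad\text{where } T=A\pm1.$$

The matrix $T$ may be singular, so we perturb it. The calculation so far is valid over any ring. Let $\varepsilon$ be a central indeterminate. Over $D[[\varepsilon]]$, the entries of $A+\varepsilon$ and $B$ still satisfy (1), and $A+\varepsilon$ is invertible. We therefore get a column $\sum_{n\ge0}w_n\varepsilon^n$, with $w_0=w$, which is killed by $T+\varepsilon$. That is,

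$$Tw_0=0,\qquad Tw_{n+1}=-w_n.$$

Hence $T^rw_r=(-1)^rw$ and $T^{r+1}w_r=0$. On the $r$-dimensional space $D^r$ we have $\ker T^{r+1}=\ker T^r$, so $w=0$. Using both signs gives $[x_{lc},x_{ja}]=0$. ∎

**Proposition 3.** *Let $I\subset U_N$ be completely prime, and put $D=\operatorname{Frac}(U_N/I)$. Suppose that $b\in\mathbb C$ and that $\Omega_N-b$ has rank $r<N$ over $D$. Put $q=N-r$. Then the natural map $U_N\to D$ factors as*

$$U_N\xrightarrow{\ \Phi\ }\mathcal A\otimes U_r\xrightarrow{\ \psi\ }D.$$

*The ideal $I'=\ker(\psi|_{U_r})$ is completely prime, and $I=\operatorname{Ann}\operatorname{Ind}_{b,q}V$ for every $U_r$-module $V$ with annihilator $I'$.*

*Proof.* We work in $D$. Some $r$ columns of $\Omega_N-b$ are independent, and so are some $r$ rows. By (F2), permutations of the indices induce automorphisms of $D$. Hence *any* $r$ columns are independent, and so are any $r$ rows.

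The first $r$ columns therefore span the column space. So there is a matrix $X=(x_{ia})$ over $D$ with

$$B=AX,\qquad H=YX.\tag{5}$$

The first $r$ rows form the matrix $A\,(1\ \ X)$. They are independent, so $A$ is invertible.

By Lemma 2 the $x_{ia}$ commute with one another, and by (1) so do the $y_{ai}$. Applying $[\,\cdot\,,y_{ck}]$ to $\sum_jf_{ij}x_{ja}=f_{ia}$ gives

$$\sum_jf_{ij}[x_{ja},y_{ck}]-\delta_{ik}(YX)_{ca}=\delta_{ac}f_{ik}-\delta_{ik}f_{ca}.$$

The terms containing $\delta_{ik}$ cancel by (5). Multiplying by $A^{-1}$ gives $[x_{ja},y_{ck}]=\delta_{ac}\delta_{jk}$. Thus the entries of $X$ and $Y$ generate a copy of $\mathcal A$ in $D$.

Put $e'_{ij}=e_{ij}-\theta_{ij}\in D$. By (1) and Lemma 2,

$$[e_{ij},y_{ck}]=-\delta_{ik}y_{cj}=[\theta_{ij},y_{ck}],\qquad [e_{ij},x_{kc}]=\delta_{jk}x_{ic}=[\theta_{ij},x_{kc}].$$

So the $e'_{ij}$ commute with $\mathcal A$, and consequently

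$$[e'_{ij},e'_{kl}]=[e_{ij},e_{kl}]-[\theta_{ij},\theta_{kl}].$$

The $\theta_{ij}$ satisfy the relations of $\mathfrak{gl}_r$, by Lemma 1 with $V$ trivial. Hence so do the $e'_{ij}$. This defines $\psi$, and comparing (2) with (5) shows that $\psi\Phi$ is the natural map.

The ring $U_r/I'$ embeds in $D$, so it is a domain. By (F3), $\ker\psi=\mathcal A\otimes I'$. Thus $I=\Phi^{-1}(\mathcal A\otimes I')$, and (3) finishes the proof. ∎

The case $r=0$ is included. Then $\mathcal A=U_0=\mathbb C$, and $I$ is the kernel of the character $\Omega_N\mapsto b$.

## 4. Proof of Theorem A

For $p\in\mathbb C[z]$, write $p(\Omega_N)\equiv0\pmod I$ if all entries of $p(\Omega_N)$ lie in $I$.

**Lemma 4.** *If $I$ is completely prime and primitive, then $p(\Omega_N)\equiv0\pmod I$ for some nonzero $p\in\mathbb C[z]$.*

*Proof.* Let $D=\operatorname{Frac}(U_N/I)$. Since $\operatorname{Mat}_N(D)$ is a finite-dimensional right $D$-space, there is a least $m$ for which

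$$\Omega_N^m=\sum_{n<m}\Omega_N^nd_n\qquad\text{with } d_n\in D.$$

By (1), $\Omega_N$ commutes with $e_{uv}1_N-E_{vu}$, where $E_{vu}\in\operatorname{Mat}_N(\mathbb C)$ is the matrix unit. Taking commutators with this matrix gives $\sum_{n<m}\Omega_N^n[e_{uv},d_n]=0$. By minimality of $m$, each $d_n$ commutes with every $e_{uv}$. So $d_n$ is central in $D$, and $d_n\in\mathbb C$ by (F1). ∎

**Proposition 5.** *Let $I\subset U_N$ be completely prime, and suppose that $p(\Omega_N)\equiv0\pmod I$ with $0\ne p\in\mathbb C[z]$. Then $I=J(\Delta)$ for an ordered list $\Delta$ whose bottoms are roots of $p$.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. Replacing $p$ by a divisor, assume that it is the minimal polynomial of $\Omega_N$ modulo $I$. Let $b$ be a root of $p$ with largest real part. By minimality, $\Omega_N-b$ is not invertible over $\operatorname{Frac}(U_N/I)$. Let $r,q,\psi,I'$ be as in Proposition 3.

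Applying $\psi$ to (4) shows that $\Omega_N$ is conjugate to a block triangular matrix with diagonal blocks $\psi(\Omega_r)$ and $b$. Hence $p(\Omega_r)\equiv0\pmod{I'}$. By induction, $I'=J(\Delta')$ for an ordered list $\Delta'$ whose bottoms are roots of $p$.

Proposition 3 with $V=M(\Delta')$ gives $I=J(\Delta',(b,q))$. This list is ordered by the choice of $b$. ∎

Lemma 4 and Proposition 5 prove that every completely prime primitive ideal is $J(\Delta)$ for some ordered $\Delta$. Conversely, $J(\Delta)$ is completely prime by Section 2. It is primitive by the following standard lemma, which completes the proof of Theorem A.

**Lemma 6.** *If $\Delta$ is ordered, then $M(\Delta)$ is simple. Hence $J(\Delta)=I(\gamma(\Delta))$.*

*Proof.* Put $\gamma=\gamma(\Delta)$. The module $M(\Delta)$ is generated by its one-dimensional highest weight space, of weight $\gamma-\rho$. Any nonzero submodule contains a highest weight vector, say of weight $\mu-\rho$. It suffices to show that $\mu=\gamma$. We know three things.

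- The sequence $\mu$ is a permutation of $\gamma$, by (F4).
- The partial sums of $\gamma-\mu$ are nonnegative integers, since $\gamma-\mu$ is a sum of positive roots.
- Within each block, $\mu_k-\mu_{k+1}$ is a positive integer, since the Levi subalgebra acts locally finitely.

Therefore

$$b_1-\mu_{q_1}=(\gamma_1-\mu_1)+\sum_{k=1}^{q_1-1}(\mu_k-\mu_{k+1}-1)$$

is a sum of nonnegative integers. No coordinate of $\gamma$, and hence none of $\mu$, has real part less than $\operatorname{Re}b_1$. So all these integers vanish, and $\mu$ agrees with $\gamma$ on the first block. The three properties persist when this block is deleted from both sequences. Repeating the argument gives $\mu=\gamma$. ∎

## 5. Proof of Theorem B

**Lemma 7.** *If $\Delta$ is ordered, then the $k$-th row of $Q(\gamma(\Delta))$, counted from the bottom, consists of the numbers $b_s+k-1$ with $q_s\ge k$. Equivalently, $Q(\gamma(\Delta))\sim T$ for any tableau $T$ whose columns are the segments of $\Delta$.*

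*Proof.* We use induction on the number of segments, and insert the last segment $(b,q)$. The old entries in row $k$ have real part at most $\operatorname{Re}b+k-1$. So a number $b+n$ with $n\ge k-1$ cannot displace any of them.

First $b+q-1$ is appended to row 1. Suppose that $b+q-1,\dots,b+n$ have been inserted, and that the only effect has been to add $b+n+k-1$ to row $k$ for $1\le k\le q-n$. If $n\ge1$, inserting $b+n-1$ moves each of these new entries up one row and leaves the old entries alone. So the same description holds with $n-1$ in place of $n$. At $n=0$ it is the assertion. ∎

Suppose that $I(\alpha)$ is completely prime. By Theorem A and Lemma 6, $I(\alpha)=I(\gamma(\Delta))$ for an ordered $\Delta$. By (J), $Q(\alpha)\sim Q(\gamma(\Delta))$. By Lemma 7, this is row-equivalent to a column-connected tableau.

Conversely, suppose that $Q(\alpha)\sim T$ with $T$ column-connected. Arrange the columns of $T$ into an ordered list $\Delta$. Lemma 7 gives $Q(\alpha)\sim Q(\gamma(\Delta))$. By (J) and Lemma 6, $I(\alpha)=J(\Delta)$, which is completely prime. This proves Theorem B. ∎

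## 6. Complement: the Jordan form determines the ideal

The same method shows how to read the segments off from the ideal. Part (b) below recovers the fact that the Dixmier map is well defined and injective, due to Borho and Jantzen [Bo, BJ].

**Theorem C.** *Let $\Delta$ be any list of segments of total length $N$.*

*(a) For $\zeta\in\mathbb C$ and $k\ge0$, the nullity of $(\Omega_N-\zeta)^k$ over $\operatorname{Frac}(U_N/J(\Delta))$ is the sum of the $k$ largest lengths of segments with bottom $\zeta$. Missing lengths count as zero.*

*(b) $J(\Delta)=J(\widetilde\Delta)$ if and only if $\widetilde\Delta$ is a permutation of $\Delta$.*

*Proof.* (a) Write $\Delta=(\Delta',(b,q))$ and use induction. Put $D'=\operatorname{Frac}(U_r/J(\Delta'))$. The Weyl algebra $\mathcal A\otimes D'$ is a Noetherian domain. Let $K$ be its division ring of fractions. By (3), $\Phi$ embeds $U_N/J(\Delta)$ in $K$. Ranks do not change under extension of division rings, so we may compute over $K$ using (4).

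For $\zeta\ne b$, the nullity is that of $(\Omega_r-\zeta)^k$, as required. For $\zeta=b$, put $T=\Omega_r-b$. Let $n_k$ and $n'_k$ be the nullities of $(\Omega_N-b)^k$ and $T^k$. For $k\ge1$,

$$\begin{pmatrix}T&0\\Y&0\end{pmatrix}^k=\begin{pmatrix}T^k&0\\YT^{k-1}&0\end{pmatrix}.$$

The space $T^{k-1}(\ker T^k)$ has dimension $d=n'_k-n'_{k-1}$ and is defined over $D'$. Let $S$ be an $r\times d$ matrix over $D'$ whose columns are a basis of it, chosen so that some $d$ rows of $S$ form the identity matrix. Then

$$n_k=q+n'_k-\operatorname{rank}(YS).$$

We claim that $YS$ has rank $h=\min(q,d)$. Its upper left $h\times h$ corner $G$ has entries in the polynomial ring $D'[y]$. A suitable specialization of the $y_{ai}$ to zeros and ones makes $G$ the identity. Comparing lowest-order terms at that point shows that $G$ kills no nonzero column over $D'[y]$. Clearing denominators, $G$ is invertible over $\operatorname{Frac}D'[y]\subset K$. This proves the claim.

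It follows that $n_k=\max(n'_k,\ q+n'_{k-1})$. This is the recursion for the sum of the $k$ largest lengths when a length $q$ is adjoined.

(b) By (a), the ideal $J(\Delta)$ determines the multiset of segments. We show by induction on $N$ that the multiset determines the ideal.

Choose a bottom $b$ that occurs, and let $q$ be the greatest length with that bottom. By (a), $\Omega_N-b$ has nullity $q$. By Proposition 3, $J(\Delta)$ is induced from $(b,q)$ and a completely prime ideal $I'$.

Iterating (4) shows that $\prod_s(\Omega_N-b_s)\equiv0\pmod{J(\Delta)}$. As in the proof of Proposition 5, the same polynomial kills $\Omega_r$ modulo $I'$. Hence $I'=J(\Delta'')$ for some list $\Delta''$, and $J(\Delta)=J(\Delta'',(b,q))$. By (a), the multiset of $\Delta''$ is that of $\Delta$ with one copy of $(b,q)$ removed. By induction this determines $I'$, and hence $J(\Delta)$. ∎

In particular, if $Q(\alpha)\sim T$ with $T$ column-connected, then $I(\alpha)=J(\Delta)$ where $\Delta$ lists the columns of $T$ from left to right. This is the inducing datum obtained in [B].

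A matrix over a division $\mathbb C$-algebra that is killed by a nonzero complex polynomial has a Jordan form, by the usual proof. Part (a) says that the Jordan type of $\Omega_N$ at $\zeta$ is the transpose of the partition formed by the lengths of the segments with bottom $\zeta$. Together with Theorem A and part (b), this gives the following.

**Corollary.** *Sending $I$ to the Jordan form of $\Omega_N$ over $\operatorname{Frac}(U_N/I)$ is a bijection from the completely prime primitive ideals of $U_N$ to the conjugacy classes of complex $N\times N$ matrices.*
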